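\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RN}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Opkl}{\operatorname{Op}_{k,\ell}}
\newcommand{\intbrr}[1]{\llbracket#1\rrbracket}

\begin{document}

\title[A short proof for Walsh-quantized baker's maps]
{A short proof of the quantum variance and fluctuation theorem for
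Walsh-quantized baker's maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shou determined the quantum variance and the limiting distribution of diagonal
matrix elements for random eigenbases of the Walsh-quantized $D$-baker's maps.
The limit is Gaussian for $D\ne4$ and a mixture of two Gaussians for $D=4$.
We give a short, self-contained proof. The quantum map acts on Pauli operators
as a shift, so classical correlations arise from an exact identity, and traces
are bounded by counting periodic sequences. Conditioning on one eigenvector
then replaces the Weingarten calculus. The proof removes a logarithmic
condition on the quantization parameter. It also corrects the symmetry in the
variance formula for $D\ge3$, which is negation of the base $D$ digits rather
than reflection of the torus.
\end{abstract}

\maketitle

\section{Introduction}

For a quantized ergodic map of the torus $\T^2=\R^2/\Z^2$, most diagonal matrix
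elements of an observable in an eigenbasis approach the phase space average as
the dimension $N$ grows. Their mean square deviation from this average is the
quantum variance. For generic chaotic systems, the deviations are predicted to
be Gaussian on the scale $N^{-1/2}$, with a variance obtained by summing the
classical autocorrelations of the observable \cite{FP,EFK}. Arithmetic models
such as quantum cat maps can depart from this prediction \cite{KR,Ke}.

This paper concerns the $D$-baker's map, for an integer $D\ge2$. Write a point
$(q,p)\in\T^2$ in base $D$ as $q=0.x_1x_2\cdots$ and $p=0.x_0x_{-1}\cdots$, and
view the digits as elements of $\Z_D=\Z/D\Z$. The baker's map $B$ and the digit
negation $R$ are given almost everywhere by
\begin{equation}\label{eqn:BR}
(Bx)_n=x_{n+1},\qquad (Rx)_n=-x_n \bmod D .
\end{equation}
They commute and preserve Lebesgue measure. The Walsh quantization
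\cite{SC,AN} of $B$ is a unitary matrix $\hat B_k$ of size $N=D^k$. Observables
are quantized by a map $\Opkl$ with a parameter $0\le\ell\le k$. Both are
defined in Section~\ref{subsec:quantum}. We have $\hat B_k^Q=\Id$, where $Q=2k$
for $D=2$ and $Q=4k$ for $D\ge3$, so the spectrum is highly degenerate. Shou
studied random eigenbases of $\hat B_k$ in \cite{S1}, and found their quantum
variance and matrix element distribution in \cite[Theorem~1.1]{S2}.

The argument in \cite{S2} is the only earlier proof we know of. It locates the
nonzero entries of $\hat B_k^t$ in several time regimes, extracts cancellation
from their phases by a graphical analysis of partial traces over small squares,
and concludes with Weingarten calculus and Gram--Schmidt estimates. The proof
here needs none of these steps. We expand the observable in Pauli operators,
which $\hat B_k$ permutes up to phases.

The corresponding expansion is standard for cat maps \cite{KR,Ke}. Tsuji
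\cite{Ts} has used the evolution of Pauli operators to prove eigenstate
thermalization for certain Clifford circuits of exponentially long period.
Bounding a trace by a number of fixed points goes back to Howe \cite{Ho}, and we
use the argument given by Prasad \cite[\S6]{Pr}. From \cite{S2} we keep the plan
of computing two traces on each eigenspace by averaging over the period, and the
observation that the half period is responsible for the case $D=4$. All of these
ingredients are proved below in the form we need.

\subsection{Main results}

Let $E_\alpha=\ker(\hat B_k-e^{2\pi i\alpha/Q})$ for $0\le\alpha<Q$. Choose a
Haar random orthonormal basis in each $E_\alpha$, independently. List the
resulting vectors as $\varphi^{(1)},\ldots,\varphi^{(N)}$, with
$\varphi^{(j)}\in E_{\alpha_j}$. For a real Lipschitz function $a$ on $\T^2$,
put $a_0=a-\int_{\T^2}a$ and
\[
F_j=\sqrt N\Big(\langle\varphi^{(j)}|\Opkl(a)|\varphi^{(j)}\rangle
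-\int_{\T^2}a\Big),\qquad \mu_k=\frac1N\sum_{j=1}^N\delta_{F_j}.
\]
The limits involve two classical quantities. The first is
\begin{equation}\label{eqn:V}
V(a)=\sum_{t\in\Z}\Big(\int_{\T^2}a_0\,(a_0\circ B^t)
+\mathbf 1_{D\ge3}\int_{\T^2}a_0\,(a_0\circ B^tR)\Big).
\end{equation}
The second, for $D=4$, is $m(a)=\int a_0\,d\nu$, where $\nu$ is the law of a
point whose digits are independent and uniform on $\{0,2\}$. We set $m(a)=0$
for $D\ne4$. The Gaussian law with mean $\mu$ and variance $\sigma^2$ is written
$\RN(\mu,\sigma^2)$, and is a point mass if $\sigma=0$.

\begin{thm}\label{thm:main}
Let $D\ge2$, let $a:\T^2\to\R$ be Lipschitz, and let $\ell=\ell(k)$ satisfy
$\min(\ell,k-\ell)\to\infty$. The following limits hold in probability as
$k\to\infty$.
\begin{enumerate}[(i)]
\item If $D\ne4$, then $\frac1N\sum_j|F_j|^2\to V(a)$, and
$\mu_k\to\RN(0,V(a))$ weakly.
\item If $D=4$, then $\frac1N\sum_j|F_j|^2\to V(a)+m(a)^2$, and
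\[
\mu_k\to\tfrac12\RN(m(a),V(a))+\tfrac12\RN(-m(a),V(a))\quad\text{weakly}.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
We compare this statement with \cite[Theorem~1.1]{S2}.
\begin{enumerate}[leftmargin=*]
\item The hypothesis there is $\min(\ell,k-\ell)\ge3\log_Dk$. Here no rate of
growth is required.
\item The fractal average $\langle a_0\rangle_{\mathcal B^{(4)}_{0,2}}$ of
\cite{S2} equals $m(a)$, since the finite averages defining it are Riemann sums
for $\int a_0\,d\nu$.
\item In \cite{S2}, formula \eqref{eqn:V} is printed with the reflection
$(q,p)\mapsto(1-q,1-p)$ in place of $R$. The proof of \cite[Lemma~3.3]{S2} does
arrive at the digit map $x_n\mapsto-x_n$, but identifies it with this
reflection, which acts by $x_n\mapsto D-1-x_n$. The correction is necessary:
Appendix~\ref{sec:R} shows that the version with the reflection fails for every
$D\ge3$. The case $D=2$ is unaffected.
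\end{enumerate}
\end{rmk}

We obtain Theorem~\ref{thm:main} from a single statement about test functions.
It also contains the moment asymptotics and individual central limit theorems of
\cite[Theorem~1.2]{S2}, and the extension to subsets of eigenvectors in
\cite[Remark~1.1(3)]{S2}. The separate theorem of \cite{S2} on off-diagonal
entries is not considered here.

\begin{thm}\label{thm:test}
Under the assumptions of Theorem~\ref{thm:main}, let
$\gamma_\alpha=\RN((-1)^\alpha m(a),V(a))$. Let $f:\R\to\C$ be continuous with
at most polynomial growth, and set $Y_j=f(F_j)-\int f\,d\gamma_{\alpha_j}$.
Then, for any deterministic sets $J=J(k)\subseteq\{1,\ldots,N\}$ with
$|J|\to\infty$,
\[
\max_{1\le j\le N}|\E Y_j|\to0\qquad\text{and}\qquad
\E\Big|\frac1{|J|}\sum_{j\in J}Y_j\Big|^2\to0 .
\]
\end{thm}

\subsection{Outline and notation}

\begin{itemize}
\item Section~\ref{sec:background} contains the definitions and two elementary
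lemmas, on Walsh series and on random quadratic forms.
\item Section~\ref{sec:evolution} describes the evolution of Pauli operators and
derives the correlation identity and trace bounds.
\item Section~\ref{sec:convergence} applies these to individual eigenspaces and
proves both theorems.
\end{itemize}

We write $U=\hat B_k$ and $\intbrr{r:s}=\{r,r+1,\ldots,s\}$. Limits are taken as
$k\to\infty$. Constants $C$ and implied constants depend only on $D$, $a$, and
the test function $f$.

\section{Background and preliminaries}\label{sec:background}

\subsection{Classical baker's map and Walsh series}

Under Lebesgue measure the digits $x_n$ are independent and uniform. Let
$\zeta=e^{2\pi i/D}$. The Walsh functions
\[
w_\xi(x)=\prod_n\zeta^{\xi_nx_n},\qquad
\xi:\Z\to\Z_D\text{ finitely supported},
\]
form an orthonormal basis of $L^2(\T^2)$. Write $a_0=\sum_\xi c_\xi w_\xi$, so
that $c_0=0$. Keeping only the $\xi$ supported in a finite set $K$ gives the
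conditional expectation of $a_0$ given $(x_n)_{n\in K}$.

Let $|\xi|$ be the least $r\ge0$ with $\supp\xi\subseteq\intbrr{1-r:r}$. The
digits indexed by $\intbrr{1-r:r}$ specify a square of side $D^{-r}$, on which
$a$ varies by $O(D^{-r})$. Parseval's identity therefore gives
\begin{equation}\label{eqn:tail}
\sum_{|\xi|>r}|c_\xi|^2\le CD^{-2r}.
\end{equation}
The quantization uses the $k$ digits indexed by $I=\intbrr{\ell-k+1:\ell}$.
A string $x\in\Z_D^I$ specifies a half-open $D^{-\ell}\times D^{-(k-\ell)}$
rectangle $[x]$. Let $b$ be the function whose value $b(x)$ on $[x]$ is the
average of $a_0$ over $[x]$. Then
\[
b=\sum_{\supp\xi\subseteq I}c_\xi w_\xi .
\]
The function $b$ is real with mean zero, and $b\to a_0$ uniformly because
$\min(\ell,k-\ell)\to\infty$.

\begin{lem}\label{lem:walsh}
We have $\sum_{\supp\xi\subseteq I}|c_\xi|\le Ck$. Moreover, the series
\eqref{eqn:V} converges absolutely and $V(b)\to V(a)$.
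\end{lem}

\begin{proof}
The first claim follows from Bernstein's argument for absolute convergence of
Fourier series \cite[\S I.6]{Ka}. There are at most $D^{2r}$ indices with
$|\xi|=r$, so Cauchy--Schwarz and \eqref{eqn:tail} give
$\sum_{|\xi|=r}|c_\xi|\le C$. Now sum over $1\le r\le k$.

For the second claim, fix $t$, put $r=\lfloor|t|/2\rfloor$, and let $b'$ be the
part of $b$ with $|\xi|\le r$. It has mean zero and depends on $2r\le|t|$
consecutive digits. By independence it is orthogonal to $b'\circ B^t$ and to
$b'\circ B^tR$. Since $\|b-b'\|_2\le CD^{-r}$ by \eqref{eqn:tail}, the $t$th
term of $V(b)$ is $O(D^{-|t|/2})$, uniformly in $k$. This term tends to the
$t$th term of $V(a)$, so dominated convergence applies.
\end{proof}

\subsection{Quantum baker's map}\label{subsec:quantum}

The definitions are those of \cite{AN,S2}, with the digits relabeled. Let
$(e_y)_{y\in\Z_D}$ be the standard basis of $\C^D$, and let
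$\hat Fe_y=D^{-1/2}\sum_z\zeta^{-yz}e_z$ be the discrete Fourier transform. The
map $U=\hat B_k$ acts on $(\C^D)^{\otimes k}$ by
\begin{equation}\label{eqn:U}
U(v_1\otimes\cdots\otimes v_k)
=v_2\otimes\cdots\otimes v_k\otimes\hat F^\dagger v_1 .
\end{equation}
Thus $U^k=(\hat F^\dagger)^{\otimes k}$. As $\hat F^2e_y=e_{-y}$, we get
$U^Q=\Id$, and the orthogonal projection onto $E_\alpha$ is
\begin{equation}\label{eqn:P}
P_\alpha=\frac1Q\sum_{t=0}^{Q-1}e^{-2\pi i\alpha t/Q}U^t .
\end{equation}
The coherent states
\[
|x\rangle=e_{x_1}\otimes\cdots\otimes e_{x_\ell}\otimes
\hat F^\dagger e_{x_{\ell-k+1}}\otimes\cdots\otimes\hat F^\dagger e_{x_0},
\qquad x\in\Z_D^I,
\]
form an orthonormal basis. By definition, $\Opkl(a)$ multiplies $|x\rangle$ by
the average of $a$ over $[x]$. We set
\[
A=\Opkl(a_0)=\sum_{x\in\Z_D^I}b(x)\,|x\rangle\langle x| .
\]
Then $A$ is Hermitian, $\Tr A=0$, $\|A\|\le\|a_0\|_\infty$, and
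$F_j=\sqrt N\langle\varphi^{(j)}|A|\varphi^{(j)}\rangle$.

\subsection{Random quadratic forms}

Gaussian approximation of a quadratic form on a high-dimensional sphere is
classical; see \cite{CZ} for a discussion in the quantum setting. We use the
following version.

\begin{lem}\label{lem:clt}
Let $H=H_k$ be Hermitian matrices of size $d=d_k\to\infty$ such that
\[
\Tr H\to\mu,\qquad \Tr H^2\to\sigma^2,\qquad \|H\|\to0 .
\]
Let $u$ be uniform on the unit sphere of $\C^d$. Then
$\E f(d\langle u|H|u\rangle)\to\int f\,d\RN(\mu,\sigma^2)$ for every continuous
$f$ of at most polynomial growth.
\end{lem}

\begin{proof}
Write $u=g/\|g\|$, with $g$ a standard complex Gaussian vector. We may assume
that $H$ is diagonal with entries $h_n$. Then
$G:=\langle g|H|g\rangle=\sum_nh_n|g_n|^2$, and the $|g_n|^2$ are independent
exponential variables of mean one. For large $k$, uniformly over complex
$|z|\le1$,
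\[
\E e^{zG}=\prod_n\frac1{1-zh_n}
=\exp\Big(z\Tr H+\frac{z^2}2\Tr H^2+O(\|H\|\Tr H^2)\Big)
\to e^{z\mu+z^2\sigma^2/2}.
\]
By Cauchy's formula, every moment of $G$ tends to that of $\RN(\mu,\sigma^2)$.
Since $\|g\|$ is independent of $u$,
\[
\E G^r=\E\|g\|^{2r}\;\E\langle u|H|u\rangle^r
=d(d+1)\cdots(d+r-1)\,\E\langle u|H|u\rangle^r ,
\]
so the moments of $d\langle u|H|u\rangle$ have the same limits. The method of
moments gives convergence in distribution, and the bounded even moments make
$f(d\langle u|H|u\rangle)$ uniformly integrable.
\end{proof}

\section{Time evolution and trace bounds}\label{sec:evolution}

\subsection{Evolution of Pauli operators}

Define $Ze_y=\zeta^ye_y$ and $Xe_y=e_{y+1}$. Then $ZX=\zeta XZ$, and the $D^2$
unitaries $Z^rX^s$, $r,s\in\Z_D$, are orthogonal for the trace inner product.
A \emph{Pauli operator} is a tensor product of $k$ of these matrices, multiplied
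by a phase. Pauli operators form a group, and any two commute up to a phase.

Put $Z_1=Z\otimes\Id\otimes\cdots\otimes\Id$ and $Z_n=U^{1-n}Z_1U^{n-1}$ for
$n\in\Z$. By \eqref{eqn:U}, for $1\le n\le k$ and $j\in\Z$,
\begin{equation}\label{eqn:Zn}
Z_{n+jk}\ \text{ is }\ \hat F^jZ\hat F^{-j}\ \text{ acting on the $n$th tensor
factor.}
\end{equation}
For $j\equiv0,1,2,3\pmod4$, this matrix is $Z,X,Z^{-1},X^{-1}$ respectively. So
each $Z_n$ is a Pauli operator, and
\begin{equation}\label{eqn:shift}
U^{-t}Z_nU^t=Z_{n+t},\qquad Z_{n+2k}=Z_n^{-1}.
\end{equation}
We regard $Z_n$ as the quantization of $\zeta^{x_n}$. Accordingly, define a
linear map $\W$ on finite Walsh sums by
\[
\W(w_\xi)=W_\xi:=\prod_nZ_n^{\xi_n},
\]
with the factors in increasing order of $n$.

\begin{lem}[time evolution]\label{lem:pauli}
The map $\W$ has the following properties.
\begin{enumerate}[(i)]
\item $A=\W(b)$.
\item $U^{-t}\W(h)U^t=\W(h\circ B^t)$ for all $t\in\Z$, and
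$U^{-2k}\W(h)U^{2k}=\W(h\circ R)$.
\item If $K$ consists of $2k$ consecutive integers, the $W_\xi$ with
$\supp\xi\subseteq K$ form an orthonormal basis of the $N\times N$ matrices for
the inner product $N^{-1}\Tr(M_1^\dagger M_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eqn:Zn} with $j=0$ and $j=-1$, we have
$Z_n|x\rangle=\zeta^{x_n}|x\rangle$ for all $n\in I$. Hence
$\W(b)|x\rangle=b(x)|x\rangle$.

(ii) For $h=w_\xi$, compare \eqref{eqn:shift} with \eqref{eqn:BR}. Conjugation
preserves the order of the factors, so no phase appears.

(iii) Exactly two of the $Z_n$ with $n\in K$ act on each tensor factor, one as
$Z^{\pm1}$ and one as $X^{\pm1}$. Up to phases, the $W_\xi$ therefore run once
through the $N^2$ tensor products of the matrices $Z^rX^s$.
\end{proof}

The classical variance now appears with no error term.

\begin{cor}\label{cor:corr}
$\displaystyle\sum_{t=0}^{Q-1}\Tr(AU^{-t}AU^t)=N\,V(b)$.
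\end{cor}

\begin{proof}
For $-k\le t<k$, the set $I\cup(I+t)$ lies within $2k$ consecutive integers.
Lemma~\ref{lem:pauli} and Parseval's identity give
\[
\frac1N\Tr(AU^{-t}AU^t)=\int_{\T^2}b\,(b\circ B^t),\qquad
\frac1N\Tr(AU^{-t-2k}AU^{t+2k})=\int_{\T^2}b\,(b\circ B^tR).
\]
These times $t$ cover one period if $D=2$. Together with the times $t+2k$, they
cover one period if $D\ge3$. The terms of $V(b)$ with $|t|\ge k$ vanish, since
each integrand is then a product of independent functions of mean zero.
\end{proof}

\subsection{Trace bounds}

The next lemma supplies the cancellation that we need.

\begin{lem}\label{lem:trace}
For every Pauli operator $W$ and $0<t<Q$,
\[
|\Tr(WU^t)|\le
\begin{cases}N^{1/3},&t\ne Q/2,\\ N^{1/2},&t=Q/2.\end{cases}
\]
\end{lem}

\begin{proof}
For any matrix $S$, the linear map $M\mapsto S^\dagger MS$ has trace
$|\Tr S|^2$, as one sees in the basis of matrix units. Take $S=WU^t$, and
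compute this trace instead in the basis $W_\xi$,
$\supp\xi\subseteq\intbrr{1:2k}$. Label $W_\xi$ by the sequence
$\eta:\Z\to\Z_D$ that agrees with $\xi$ on $\intbrr{1:2k}$ and satisfies
$\eta_{n+2k}=-\eta_n$.

Conjugation by $W$ multiplies each basis element by a phase. By
\eqref{eqn:shift}, the map $M\mapsto U^{-1}MU$ sends the element labeled
$(\eta_n)$ to a phase times the element labeled $(\eta_{n-1})$. Only fixed
labels contribute to the trace, so
\begin{equation}\label{eqn:count}
|\Tr(WU^t)|^2\le
\#\{\eta:\ \eta_{n+2k}=-\eta_n\text{ and }\eta_{n+t}=\eta_n\text{ for all }n\}.
\end{equation}
Let $r=\gcd(t,2k)$. As $r$ is an integer combination of $t$ and $2k$, such a
sequence is determined by $\eta_1,\ldots,\eta_r$. The count is thus at most
$D^r$.
\begin{itemize}
\item If $k\nmid t$, then $r$ is a divisor of $2k$ other than $k$ and $2k$.
Hence $r\le2k/3$, and $D^r\le N^{2/3}$.
\item If $k\mid t$ and $D=2$, then $t=k=Q/2$, and $D^r=N$.
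\item If $k\mid t$ and $D\ge3$, then $\eta$ has periods $t\in\{k,2k,3k\}$ and
$4k$, hence period $2k$. This forces $2\eta_n=0$, which leaves
$\gcd(2,D)\le\sqrt D$ choices for each entry. The count is at most $D^{r/2}$,
which is $N^{1/2}$ for $t=k,3k$ and $N$ for $t=2k=Q/2$.
\end{itemize}
Taking square roots in \eqref{eqn:count} completes the proof.
\end{proof}

At the half period we evaluate the trace against $A$ directly. For $D\ge3$ this
is the computation in the proof of \cite[Proposition~3.1(i)]{S2}.

\begin{lem}[half period]\label{lem:half}
$\Tr(AU^{Q/2})=\sqrt N\,(m(a)+o(1))$.
\end{lem}

\begin{proof}
If $D=2$, then $U^k=\hat F^{\otimes k}$, and
\[
\langle x|U^k|x\rangle=\prod_{n\in I}\langle e_{x_n}|\hat F|e_{x_n}\rangle
=N^{-1/2}\prod_{n\in I}(-1)^{x_n}.
\]
The trace is therefore $\sqrt N\,c_\xi$, where $\xi$ is the indicator function
of $I$. Since $|\xi|\ge k/2$, we have $c_\xi\to0$ by \eqref{eqn:tail}.

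If $D\ge3$, then $U^{2k}|x\rangle=|{-x}\rangle$, so the trace is
$\sum_{x:\,2x=0}b(x)$. This sum has $\gcd(2,D)^k$ bounded terms, and is
$o(\sqrt N)$ when $D\ne4$. When $D=4$ it equals
$2^k\int b\,d\nu=\sqrt N(m(a)+o(1))$, because $b\to a_0$ uniformly.
\end{proof}

\section{Individual eigenspaces and convergence}\label{sec:convergence}

We now check the hypotheses of Lemma~\ref{lem:clt} on each eigenspace. We also
allow subspaces of codimension one, which will let us condition on an
eigenvector.

\begin{prop}\label{prop:traces}
Let $E\subseteq E_\alpha$ be a subspace of codimension at most one, with
orthogonal projection $P$. Uniformly in $\alpha$ and $E$,
\begin{gather*}
\Tr P=\frac NQ(1+o(1)),\qquad
\Tr(AP)=\frac{\sqrt N}Q\big((-1)^\alpha m(a)+o(1)\big),\\
\Tr(APAP)=\frac N{Q^2}\big(V(a)+o(1)\big).
\end{gather*}
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:walsh} and \ref{lem:pauli}, each $U^{-s}AU^s$ is a linear
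combination of Pauli operators whose coefficients have absolute sum $O(k)$.
Hence $AU^{-s}AU^s$ is such a combination with absolute sum $O(k^2)$. Insert
\eqref{eqn:P} and apply Lemma~\ref{lem:trace} term by term. Using $\Tr A=0$ and
Corollary~\ref{cor:corr} for the terms with $t=0$, we get
\begin{align*}
Q\Tr P_\alpha&=N+O(kN^{1/2}),\\
Q\Tr(AP_\alpha)&=(-1)^\alpha\Tr(AU^{Q/2})+O(k^2N^{1/3}),\\
Q^2\Tr(AP_\alpha AP_\alpha)
&=\sum_{s,t=0}^{Q-1}e^{-2\pi i\alpha t/Q}\Tr(AU^{-s}AU^s\,U^t)
=NV(b)+O(k^4N^{1/2}).
\end{align*}
Since $N=D^k$, Lemmas~\ref{lem:half} and \ref{lem:walsh} give the result for
$E=E_\alpha$. In general $P_\alpha-P$ is a projection of rank at most one.
Replacing $P_\alpha$ by $P$ changes the three traces by at most $1$, $\|A\|$,
and $2\|A\|^2$, which is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
For $E$ as above, let $d=\dim E$, and let $H$ be the restriction of
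$(\sqrt N/d)PAP$ to $E$. Proposition~\ref{prop:traces} gives $d\to\infty$ and
\[
\Tr H=(-1)^\alpha m(a)+o(1),\qquad \Tr H^2=V(a)+o(1),\qquad
\|H\|=O(k/\sqrt N).
\]
If $u$ is a uniform unit vector in $E$, then
$\sqrt N\langle u|A|u\rangle=d\langle u|H|u\rangle$. Lemma~\ref{lem:clt} applies
along every sequence of triples $(k,\alpha,E)$ with $k\to\infty$ and $\alpha$ of
fixed parity. Consequently
\begin{equation}\label{eqn:uniform}
\epsilon_k:=\sup_{\alpha,E}\Big|\E f\big(\sqrt N\langle u|A|u\rangle\big)
-\int f\,d\gamma_\alpha\Big|\to0 .
\end{equation}
Taking $E=E_{\alpha_j}$ gives $|\E Y_j|\le\epsilon_k$, which is the first claim.
That claim for the function $|f|^2$ shows that $\E|Y_j|^2\le C$.

Now let $i\ne j$. Conditionally on $\varphi^{(i)}$, the vector $\varphi^{(j)}$
is uniform on the unit sphere of $E_{\alpha_j}\cap(\varphi^{(i)})^\perp$. This
follows from invariance of Haar measure if $\alpha_i=\alpha_j$, and from
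independence otherwise. So \eqref{eqn:uniform} gives
$|\E[Y_j\mid\varphi^{(i)}]|\le\epsilon_k$, and therefore
$|\E[\overline{Y_i}Y_j]|\le\epsilon_k\E|Y_i|\le C\epsilon_k$. Expanding the
square yields
\[
\E\Big|\frac1{|J|}\sum_{j\in J}Y_j\Big|^2\le\frac C{|J|}+C\epsilon_k\to0 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $Q$ is even and $\dim E_\alpha=(N/Q)(1+o(1))$ uniformly, the proportion of
indices $j$ with $\alpha_j$ even tends to $1/2$. Theorem~\ref{thm:test} with
$J=\intbrr{1:N}$ thus gives
\[
\int f\,d\mu_k\to\frac12\int f\,d\gamma_0+\frac12\int f\,d\gamma_1
\]
in mean square, and hence in probability. Bounded continuous $f$ give the weak
convergence, and $f(y)=y^2$ gives $\frac1N\sum_j|F_j|^2\to V(a)+m(a)^2$. As
$m(a)=0$ for $D\ne4$, both parts follow.
\end{proof}

\appendix

\section{Digit negation and reflection}\label{sec:R}

This appendix is not used in the proofs. It shows that $R$ cannot be replaced by
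$(q,p)\mapsto(1-q,1-p)$ in Theorem~\ref{thm:main}. Let $D\ge3$ and
$a(q,p)=\sin(2\pi q)$. The reflection commutes with $B$ almost everywhere and
changes the sign of $a$. With the reflection in place of $R$, every term of
\eqref{eqn:V} would be zero.

Now take $R$ as in \eqref{eqn:BR}. For $t\ge1$, the functions $a\circ B^t$ and
$a\circ B^tR$ do not depend on the digit $x_1$, while $a$ averages to zero over
that digit. So the terms of \eqref{eqn:V} with $t\ge1$ vanish. The terms for $t$
and $-t$ are equal, because $B$ and $R$ commute and preserve measure, and $R$ is
an involution. This leaves
\[
V(a)=\int_{\T^2}a^2+\int_{\T^2}a\,(a\circ R)
=\frac12\int_{\T^2}(a+a\circ R)^2 .
\]
The strip $\{x_1=0\}=\{0\le q<1/D\}$ is preserved by $R$ up to a null set, and
$a>0$ almost everywhere on it. Hence $V(a)>0$, and the two formulas give
different limits for the scaled quantum variance.

\end{document}
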